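\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{clrscode}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{Road coloring at random}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Road Coloring Theorem, an aperiodic directed graph of constant out-degree $k$ has at least one synchronized coloring. We prove that almost all of its colorings are synchronized, provided that its smallest feedback vertex set, divided by its diameter, is nearly as large as the graph. For $k=2$ we also assume that the graph is Eulerian. The result applies to de Bruijn graphs, to Eulerian expanders and to vertex-transitive graphs of small diameter. We obtain the same conclusion, whatever the diameter, for all connected non-bipartite simple regular graphs of fixed degree $k\geq4$. For the large graphs in these classes, this justifies B\'eal's proposal to color at random and proves a strong form of a conjecture of Gusev and Szyku{\l}a. The results extend to periodic graphs.
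\end{abstract}

\section{Introduction}

Suppose that the roads leaving each crossing of a map are painted by a local crew, which draws the colors by lot and knows nothing about the rest of the map. Will some sequence of colors still bring all travelers to the same place? A coloring which admits such a sequence is said to be synchronized.

Adler, Goodwyn and Weiss \cite{AGW} conjectured that a synchronized coloring exists on every aperiodic graph of constant out-degree, and Trahtman \cite{Trahtman} proved it. B\'eal and Perrin \cite{BP} showed how to construct one in quadratic time, by a careful sequence of flips of edges. In 2012, B\'eal suggested that one could simply sample colorings at random (see \cite{GS}). This raises the quantitative form of the Road Coloring Problem: given a graph, what proportion of its colorings is synchronized?

Gusev and Szyku{\l}a \cite{GS} conjectured that this proportion is at least $1-1/k$ for out-degree $k$, with an exception for $k=2$ and six vertices. They constructed arbitrarily large graphs for which it equals $1-1/k$. In these graphs, two vertices meet all the cycles. We show that the proportion tends to $1$ for graphs at the other extreme, where many vertices are needed to meet all the cycles and the diameter is not too large. We also show it for all maps of fixed degree $k\geq4$ made of two-way roads. The precise statement is Theorem~\ref{thm:main}. We do not prove the conjecture for all graphs.

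The closest earlier results concern the Perron eigenvector of the graph. Building on Friedman's work \cite{Friedman}, Gusev and Pribavkina \cite{GP} obtained the bound $1-1/k$ when the entries of this vector can be partitioned into blocks of equal sum in at most one way. D'Angeli and Rodaro \cite{DR} gave a related criterion for all colorings to be synchronized. These hypotheses fail for Eulerian graphs with a composite number of vertices, and so for de Bruijn graphs of order at least two. Synchronization with high probability is known for uniformly random automata \cite{Berlinkov,Nicaud,CP}, and for random circular and almost-group automata \cite{ADGRR,BN}. In those models the graph is itself random. Here the graph is prescribed, and only the order of the colors at each vertex is drawn.

Our proof does not use Trahtman's theorem. It starts from Friedman's weight argument, in the linear form used by Berlinkov and Szyku{\l}a \cite{BS}: a coloring which is not synchronized has an invariant space of functions of mean zero. This space depends on the coloring, and there are too many candidates for a union bound. We therefore fix the coloring outside a small set $S$. For a suitable $S$, all remaining candidates are simple submodules of a single module of dimension $n$, the number of vertices. They have at most $n$ isomorphism types, and each type essentially determines many of the colors on $S$. The construction of this module is borrowed from state feedback in control theory \cite{Wonham}.

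Section~\ref{sec:statement} contains the definitions and the main theorem. The invariant spaces are introduced in Section~\ref{sec:obstructions} and the counting argument is given in Section~\ref{sec:counting}. In Section~\ref{sec:probes} we construct the set $S$ in two ways and finish the proof. Section~\ref{sec:complexity} describes the resulting algorithm, and Section~\ref{sec:periodic} deals with periodic graphs.

\section{The Road Coloring Theorem for random colorings}\label{sec:statement}

Throughout, $G$ is a strongly connected directed graph, possibly with loops and multiple edges. Its set $Q$ of vertices, or \emph{states}, has $n$ elements, and each state has $k\geq2$ outgoing edges. The integer $k$ is fixed. Implied constants, and the meaning of ``$n$ large'', depend only on $k$.

We write $d(p,p')$ for the length of a shortest path from $p$ to $p'$, and $\Delta$ for the largest of these distances. A \emph{feedback set} is a set of states meeting every cycle, and $\tau$ is the least size of a feedback set. The graph is \emph{aperiodic} if the lengths of its cycles have gcd $1$, and \emph{Eulerian} if all in-degrees equal $k$. It is \emph{two-way} if it is obtained from a simple undirected graph by replacing each edge with two opposite edges.

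Let $A$ be an alphabet of size $k$. A \emph{coloring} gives, for each state, a bijection between $A$ and its outgoing edges. A \emph{random coloring} is drawn uniformly among the $(k!)^n$ colorings. We denote by $p\cdot w$ the end of the path labeled $w\in A^*$ starting at $p$, and we set $Cw^{-1}=\{p\mid p\cdot w\in C\}$. A set $C$ is \emph{synchronizable} if $|C\cdot w|=1$ for some word $w$. The \emph{rank} of the coloring is the minimum of $|Q\cdot w|$, and the coloring is \emph{synchronized} if its rank is $1$.

\begin{theorem}\label{thm:main}
Let $G$ be aperiodic, let $n$ be large, and set $\gamma=1/(20k\ln k)$. The probability that a random coloring of $G$ is not synchronized is
\begin{itemize}
\item[\rm(i)] at most $\exp(-n^{1/3})$, if $G$ is Eulerian and $\tau\geq(\Delta+1)\,n^{19/20}$;
\item[\rm(ii)] at most $n^{-\gamma}$, if $k\geq3$ and $\tau\geq(\Delta+1)\,n^{1-\gamma}$;
\item[\rm(iii)] at most $n^{-\gamma}$, if $k\geq4$ and $G$ is two-way.
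\end{itemize}
\end{theorem}

The examples of \cite{GS} show that some hypothesis is needed. Also, ``almost all'' cannot be replaced by ``all'': by K\"onig's theorem, every Eulerian graph has a coloring in which the letters act as permutations.

\begin{corollary}\label{cor:examples}
Let $k\geq2$ and let $n$ be large. A random coloring of an aperiodic graph $G$ is synchronized with probability at least $1-\exp(-n^{1/3})$ in each of the following cases.
\begin{itemize}
\item[\rm(a)] $G$ is a de Bruijn graph.
\item[\rm(b)] $G$ is vertex-transitive and $\Delta+1\leq n^{1/40}$.
\item[\rm(c)] $G$ is Eulerian, and at least $\alpha|X|$ edges leave each set $X$ of at most $n/2$ states, where $\alpha=n^{-1/50}$.
\end{itemize}
\end{corollary}

\begin{proof}
All these graphs are Eulerian. In case (a) the states are the words of length $\ell=\log_kn$, and $\Delta=\ell$. The conjugacy classes of words form disjoint cycles, so $\tau\geq n/\ell$.

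In case (b), there is a cycle of length at most $\Delta+1$. Its image under a random automorphism always meets a given feedback set. Taking expectations gives $\tau\geq n/(\Delta+1)$.

In case (c), forward and backward balls grow by a factor at least $1+\alpha/k$ until they contain more than half of the states. Hence $\Delta=O(\alpha^{-1}\log n)$. Given a feedback set of size at most $n/2$, sort the other states topologically and let $X$ consist of the last $\lfloor n/2\rfloor$ of them. Every edge leaving $X$ ends in the feedback set. Hence $\tau=\Omega(\alpha n)$.

In all three cases Theorem~\ref{thm:main}(i) applies.
\end{proof}

\section{Obstructions to synchronization}\label{sec:obstructions}

Until Section~\ref{sec:periodic}, the graph is aperiodic. Let $F=\CC^Q$. We write $\CC^S$ for the subspace of functions vanishing outside $S$. Given a coloring, a word $w$ acts on $F$ by
\[
(T_w\varphi)(p)=\varphi(p\cdot w),
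\]
so that $T_{vw}=T_vT_w$. We identify operators with matrices and linear forms with row vectors. The stochastic matrix $P=\frac1k\sum_{e\in A}T_e$ does not depend on the coloring. Let $\pi$ be its stationary distribution, which is positive. The \emph{weight} of a set $C$ is $\pi(C)$, and
\begin{equation}\label{eq:average}
\sum_{e\in A}\pi(Ce^{-1})=k\,\pi(C).
\end{equation}

\begin{lemma}[Friedman \cite{Friedman}]\label{lem:friedman}
If $C$ is a synchronizable set of maximal weight, then so is $Cv^{-1}$ for every word $v$. The rank of the coloring is $1/\pi(C)$.
\end{lemma}

\begin{proof}
Each set $Ce^{-1}$ is synchronizable or empty, so the first assertion follows from \eqref{eq:average} by induction on $|v|$. Let $|Q\cdot w|$ be minimal, let $p\in Q\cdot w$, and choose $v$ with $p\cdot v\in C$. No other state of $Q\cdot w$ is sent into $C$ by $v$, since it could then be merged with $p$. Thus $\{p\}w^{-1}=C(wv)^{-1}$ has weight $\pi(C)$. The sets $\{p\}w^{-1}$ partition $Q$.
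\end{proof}

An \emph{obstruction} is a minimal nonzero subspace $W$ of $F$ invariant under all the $T_e$, such that $\pi\varphi=0$ for all $\varphi\in W$. A state $p$ is \emph{active} for $W$ if $\varphi(p\cdot e)\neq\varphi(p\cdot e')$ for some $\varphi\in W$ and some letters $e,e'$.

A \emph{balanced family} is a nonempty family $\F$ of nonempty proper subsets of $Q$, all of the same weight, such that $Ce^{-1}\in\F$ for all $C\in\F$ and $e\in A$. By Lemma~\ref{lem:friedman}, a coloring which is not synchronized has a balanced family. We say that a set $C$ \emph{splits} a state $p$ if some, but not all, of the edges going out of $p$ end in $C$.

\begin{lemma}\label{lem:obstruction}
If $\F$ is a balanced family, there is an obstruction whose active states form a feedback set, and each of these states is split by a member of $\F$.
\end{lemma}

\begin{proof}
The functions $\one_C-\pi(C)$, for $C\in\F$, span a nonzero invariant space annihilated by $\pi$. Let $W$ be a minimal nonzero invariant subspace of it. Clearly each active state is split by a member of $\F$.

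Write $p\equiv p'$ if $\varphi(p)=\varphi(p')$ for all $\varphi\in W$. Then $p\equiv p'$ implies $p\cdot e\equiv p'\cdot e$. Hence, if $p$ is not active, all the edges going out of its class end in a single class. Suppose that some cycle has no active state. No edge leaves the union of the classes met by this cycle, so this union is $Q$, and the edges of $G$ permute the classes cyclically. By aperiodicity there is only one class. The functions of $W$ are then constant and of mean zero, a contradiction.
\end{proof}

We shall use active states which can be reached independently of one another. A nonempty set $L$ of states is a \emph{layer} if there is a state $o$, its \emph{root}, from which every state of $L$ is reached by a path having no state of $L$ before its end.

\begin{lemma}\label{lem:layers}
In each case of Theorem~\ref{thm:main} there is a family of disjoint layers such that every feedback set has many states in one of them: at least $n^{19/20}$ in case {\rm(i)}, and at least $n^{1-\gamma}$ in cases {\rm(ii)} and {\rm(iii)}.
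\end{lemma}

\begin{proof}
In cases (i) and (ii), fix $o$ and take the nonempty sets $\{p\mid d(o,p)=j\}$. There are at most $\Delta+1$ of them.

In case (iii), we work in the undirected graph and use the standard greedy construction of a connected dominating set (see \cite{KW}). Start with one center $o$ and $U=\{o\}$. As long as some vertex is at distance exactly $3$ from the set of centers, make it a center, and add it to $U$ with the two inner vertices of a shortest path. The closed neighborhoods of the centers are disjoint. Thus $U$ is connected, $|U|\leq 3n/(k+1)-2$, and every vertex is within distance $2$ of $U$.

At most $k|U|-(|U|-1)$ edges meet $U$. The number of edges disjoint from $U$ is therefore at least
\[
\frac{kn}2-\frac{3(k-1)n}{k+1}=\frac{(k-2)(k-3)}{2(k+1)}\,n\geq\frac n5 .
\]
Each of them gives a cycle of length $2$ in $G$, so a feedback set has at least $n/(5k)$ states outside $U$. The sets of states at distance $1$ and $2$ from $U$, when nonempty, are layers with root $o$. One of them contains at least $n/(10k)$ of these states.
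\end{proof}

\section{Counting the colorings with an obstruction}\label{sec:counting}

In this section we fix two distinct letters $b$ and $c$. A \emph{flip} at $p$ exchanges the labels of the edges labeled $b$ and $c$ going out of $p$. An obstruction $W$ \emph{separates} $p$ if $\varphi(p\cdot b)\neq\varphi(p\cdot c)$ for some $\varphi\in W$.

\subsection{Partial morphisms}

Fix a coloring and an obstruction $W$. For $X\subseteq Q$, let $H(X)$ be the space of linear maps $\Psi:W\to F$ such that
\begin{equation}\label{eq:morphism}
(\Psi T_e\varphi)(p)=(\Psi\varphi)(p\cdot e)
\qquad\text{for all }\varphi\in W\text{ and }(p,e)\notin X\times\{b,c\}.
\end{equation}
Thus $H(\emptyset)$ is the space of module morphisms from $W$ to $F$, and $H(X)$ grows with $X$. For a subspace $Z$ of $F$, let $H_Z(X)$ consist of the maps of $H(X)$ with values in $Z$.

We bound the dimensions of these spaces in two ways. The first bound is useful when $W$ is small, the second when it is large.

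\begin{lemma}\label{lem:small}
If $L$ is a layer, then $\dim H(L)\leq\dim W$.
\end{lemma}

\begin{proof}
Let $o$ be the root of $L$. Let $\Psi\in H(L)$ satisfy $(\Psi\varphi)(o)=0$ for all $\varphi\in W$. It is enough to show that $\Psi=0$.

If the path labeled $v$ from $p$ has no state of $L$ before its end, then \eqref{eq:morphism} gives
\begin{equation}\label{eq:propagate}
(\Psi T_v\varphi)(p)=(\Psi\varphi)(p\cdot v).
\end{equation}
Taking $p=o$, we see that all the functions $\Psi\varphi$ vanish on $L$.

By strong connectivity, there is a word $y$ such that every path labeled $y$ meets $L$: treat the starting states one after the other. The operator $T_y$ is not zero on $W$. Indeed, take $\varphi\neq0$ in $W$, a state $p$, and a word $v$ with $\varphi(p\cdot yv)\neq0$. Then $T_y(T_v\varphi)\neq0$. By minimality, $W$ is spanned by the functions $T_{vy}\varphi$ with $v\in A^*$ and $\varphi\in W$.

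Given $p$ and $v$, write $vy=v'v''$, where $p\cdot v'$ is the first state of $L$ on the path labeled $vy$ from $p$. By \eqref{eq:propagate},
\[
(\Psi T_{vy}\varphi)(p)=(\Psi T_{v''}\varphi)(p\cdot v')=0 .
\]
Hence $\Psi=0$.
\end{proof}

Now let $S\subseteq Q$, and let $Z$ be a subspace of $F$ with $Z\cap\CC^S=0$. Choose a linear map $\Pi:F\to F$ which is the identity on $Z$ and zero on $\CC^S$. We denote by $F'$ the space $F$ on which each letter $e$ acts by $\Pi T_e$. A flip at a state of $S$ changes $T_e\varphi$ only on $S$. Therefore \emph{the module $F'$ is unchanged by flips at states of $S$}.

\begin{lemma}\label{lem:large}
If $W\subseteq Z$, then $W$ is a simple submodule of $F'$, with the same action of the letters as in $F$, and $\dim H_Z(S)\leq n/\dim W$.
\end{lemma}

\begin{proof}
The first assertion holds because $\Pi$ is the identity on $W$. Let $\Psi\in H_Z(S)$. Then $T_e\Psi\varphi-\Psi T_e\varphi\in\CC^S$ and $\Psi T_e\varphi\in Z$, so $\Pi T_e\Psi=\Psi T_e$. Thus $\Psi$ is a morphism from $W$ to $F'$. The images of all such morphisms span a direct sum of at most $n/\dim W$ copies of $W$. The bound follows from Schur's lemma.
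\end{proof}

Let $r$ be a nonnegative integer and let $u\geq0$. We say that a coloring is \emph{$(r,u)$-tame} for $(S,Z)$ if there are an obstruction $W\subseteq Z$ and a set $R\subseteq S$ of size at most $r$ such that
\begin{itemize}
\item $H_Z(S\setminus R)\subseteq H(\emptyset)$;
\item $W$ separates at least $u$ states of $S\setminus R$.
\end{itemize}

\begin{lemma}\label{lem:tame}
Among the $2^{|S|}$ colorings obtained from a given one by flips at states of $S$, the proportion of $(r,u)$-tame colorings is at most $n(n+1)^r2^{-u}$.
\end{lemma}

\begin{proof}
There are at most $(n+1)^r$ sets $R$, and the simple submodules of $F'$ have at most $n$ isomorphism types. Fix $R$, the type of $W$, and the flips made on $R$. Let $\chi$ and $\chi'$ be two colorings which are tame with these data, and let $W$ and $W'$ be their obstructions. We use primes for the objects attached to $\chi'$, and write $p\ast e$ for its transitions.

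By Lemma~\ref{lem:large}, there is a linear bijection $\theta:W'\to W$ with $\theta T'_e=T_e\theta$. Hence
\[
(\theta T'_e\psi)(p)=(\theta\psi)(p\cdot e)
\qquad(\psi\in W',\ p\in Q,\ e\in A).
\]
The two colorings have the same transitions outside $(S\setminus R)\times\{b,c\}$, and $W\subseteq Z$. So $\theta\in H'_Z(S\setminus R)$. Since $\chi'$ is tame, $\theta\in H'(\emptyset)$. Comparing with the last equation, we get
\[
\varphi(p\cdot b)=\varphi(p\ast b)\qquad(\varphi\in W,\ p\in Q).
\]
If $\chi$ and $\chi'$ differ at $p$, then $p\ast b=p\cdot c$, and so $W$ does not separate $p$.

Thus all the colorings which are tame with these data agree with $\chi$ on a fixed set of at least $u$ states of $S\setminus R$. They form a proportion at most $2^{-u}$ of the colorings with the given flips on $R$.
\end{proof}

\subsection{Probes}

Let $L$ be a layer. A \emph{probe} on $L$ is a rule which associates, with each coloring and each set $B\subseteq L$, a set $S\subseteq B$ and a subspace $Z$ of $F$. We require that $Z\cap\CC^S=0$, and that $S$ and $Z$ be unchanged by flips at states of $B$.

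Let $0<q<1$ and let $\sigma\leq n$ be a positive integer. We draw $B$ by including each state of $L$ with probability $q$, independently of the other states and of the coloring. A probe \emph{detects} a given coloring if this coloring has an obstruction $W$ such that
\begin{itemize}
\item $W\subseteq Z$ for every $B$;
\item there are $\sigma$ states $p\in L$ which are separated by $W$ and satisfy $\Pr_B(p\notin S\mid p\in B)\leq1/16$.
\end{itemize}

\begin{proposition}\label{prop:probe}
If $n$ is large and $q\sigma\geq\sqrt{qn}\,\log^2n$, a given probe detects a random coloring with probability at most $2^{-q\sigma/5}$.
\end{proposition}

\begin{proof}
Set $r=\lfloor5\sqrt{qn}\rfloor$ and $u=q\sigma/4-r$. The hypothesis implies that $q\sigma\geq\log^4n$ and $r\log n=o(q\sigma)$. We first show that a detected coloring is $(r,u)$-tame for $(S,Z)$ with probability at least $1/4$ over the choice of $B$.

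Let $X$ be the set of the $\sigma$ states given by the definition. By Chebyshev's inequality, $|B\cap X|\geq q\sigma/2$ with probability at least $3/4$. By Markov's inequality, $|(B\cap X)\setminus S|\leq q\sigma/4$ with probability at least $3/4$. When both events hold, $|S\cap X|\geq q\sigma/4$. It remains to find $R$.

Suppose that $\dim W>\sqrt{n/q}$. Then $\dim H_Z(S)\leq\sqrt{qn}$ by Lemma~\ref{lem:large}. Start with $R=\emptyset$. As long as some map of $H_Z(S\setminus R)$ is not in $H(\emptyset)$, add to $R$ a state at which this map violates the equation in \eqref{eq:morphism}. The dimension of $H_Z(S\setminus R)$ decreases at each step, so we stop with $|R|\leq\sqrt{qn}$.

Suppose now that $\dim W\leq\sqrt{n/q}$. By Lemma~\ref{lem:small}, the same procedure gives a set $R_0\subseteq L$ with $|R_0|\leq\sqrt{n/q}$ and $H(L\setminus R_0)=H(\emptyset)$. This set does not depend on $B$. Hence $|R_0\cap B|\leq4\sqrt{qn}$ with probability at least $3/4$. We take $R=R_0\cap S$, so that $H_Z(S\setminus R)\subseteq H(L\setminus R_0)=H(\emptyset)$. This proves the claim.

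Now fix $B$. The colorings are partitioned into classes under flips at states of $S$, and $(S,Z)$ is constant on each class. By Lemma~\ref{lem:tame}, a random coloring is tame with probability at most $n(n+1)^r2^{-u}$. Averaging over $B$, the probability of detection is at most $4n(n+1)^r2^{-u}\leq2^{-q\sigma/5}$.
\end{proof}

\section{Finding a probe}\label{sec:probes}

We fix the layers of Lemma~\ref{lem:layers} and a letter $b$. An active state is separated, for the pair $(b,c)$, for at least one letter $c\neq b$. Lemmas~\ref{lem:friedman}, \ref{lem:obstruction} and~\ref{lem:layers} thus give the following.

\begin{lemma}\label{lem:start}
For each coloring which is not synchronized, there are an obstruction $W$, a letter $c\neq b$ and one of the layers $L$ such that $W$ separates at least $n^{19/20}/k$ states of $L$ in case {\rm(i)}, and at least $n^{1-\gamma}/k$ states of $L$ in cases {\rm(ii)} and {\rm(iii)}.
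\end{lemma}

To build a probe, we need linear forms which vanish on $W$ and do not depend on the flips in $B$.

\subsection{The case of Eulerian graphs}

Here $\pi$ is uniform, and we obtain the linear forms from a small image $Q\cdot w$. We show that such an image exists by enlarging preimages, as in Kari's work on Eulerian automata \cite{Kari}, while revealing the coloring gradually.

\begin{lemma}\label{lem:rank}
If $G$ is Eulerian and $\tau\geq n^{19/20}$, the rank of a random coloring exceeds $n^{2/5}$ with probability at most $\exp(-\Omega(n^{7/20}))$.
\end{lemma}

\begin{proof}
Let $m=n^{3/5}$. By Lemma~\ref{lem:friedman}, it suffices to find a synchronizable set of size at least $m$.

We maintain the set $X$ of states whose colors have been revealed, and a set $C$ known to be synchronizable. Initially $X$ is empty and $C$ is a singleton. We stop when $|C|\geq m$ or $|X|\geq\tau$. Call a set \emph{clear} if all the states that it splits are in $X$. The preimages of a clear set under the letters are known.

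Let $\F$ be the smallest family which contains $C$ and the preimages, under the letters, of all its clear members. If a member of $\F$ is larger than $C$, we replace $C$ by it and start again. Otherwise all members have size $|C|$, by \eqref{eq:average}. They are not all clear. If they were, $\F$ would be balanced, and $X$ would be a feedback set by Lemma~\ref{lem:obstruction}.

Choose $C'\in\F$ which splits $f\geq1$ states outside $X$. Each of these has an edge into $C'$, so $f\leq km$. We reveal the colors at these $f$ states, and replace $C$ by the largest of the sets $C'e^{-1}$. We call this a \emph{round}. By \eqref{eq:average}, the size of $C$ does not decrease.

Given the past, $|C'b^{-1}|$ is a constant plus a sum of $f$ independent Bernoulli variables with parameters in $[1/k,1-1/k]$. It takes any given value with probability at most $1-1/k$. Moreover, each of these variables can be generated by tossing a fair coin with probability $2/k$. If $j$ coins are tossed, any given value has conditional probability at most $(j+1)^{-1/2}$. Since $\mathbb E[1/(j+1)]\leq k/f$, any given value has probability at most $\sqrt{k/f}$.

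Set $\beta=1/(6\sqrt k)$, and call the round \emph{successful} if $|C'b^{-1}|$ differs from $|C'|$ by at least $\beta\sqrt f$. This has probability at least $1/k$: use the first bound above if $\beta\sqrt f\leq1$, and the second one otherwise. By \eqref{eq:average}, a successful round increases $|C|$ by at least $\beta\sqrt f/k$.

For round $i$, with $f_i$ revealed states, let $g_i=\sqrt{f_i/(km)}\leq1$. Let $Y_i=g_i$ if the round is successful, and $Y_i=0$ otherwise. Given the past,
\[
\mathbb E[e^{-Y_i}]\leq1-(1-e^{-g_i})/k\leq e^{-g_i/(2k)} .
\]
There are at most $n$ rounds, so $\exp\sum_i(g_i/(2k)-Y_i)$ has expectation at most $1$. If we stop with $|C|<m$, then
\[
\sum_iY_i\leq\frac{\sqrt{km}}\beta
\qquad\text{and}\qquad
\sum_ig_i\geq\sum_ig_i^2\geq\frac{\tau}{km}.
\]
By Markov's inequality, this has probability at most $\exp(\sqrt{km}/\beta-\tau/(2k^2m))$. The result follows, since $\sqrt m=n^{3/10}$ and $\tau/m\geq n^{7/20}$.
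\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(i)}]
Since $\tau\leq n$, we have $\Delta+1\leq n^{1/20}$. Set $q=n^{-1/2}$ and $\sigma=\lceil n^{19/20}/k\rceil$. These satisfy the hypothesis of Proposition~\ref{prop:probe}.

A \emph{seed} is a row vector $\mu$ of nonnegative integers with sum $n$, whose support $U$ has at most $n^{2/5}$ states. There are $2^{O(n^{2/5}\log n)}$ seeds. Each seed defines a probe on each layer, as follows. Call a word $v$ \emph{safe} if the paths labeled $v$ starting in $U$ have no state of $B$ before their ends. Let $Z$ be the common kernel of the forms $\mu T_v$, with $v$ safe. Let $S$ be the set of states $p$ such that $(U\cdot v)\cap B=\{p\}$ for some safe word $v$.

Neither $S$ nor $Z$ depends on the colors at the states of $B$. If $\varphi\in\CC^S$ and $\varphi(p)\neq0$, a safe word $v$ with $(U\cdot v)\cap B=\{p\}$ gives $\mu T_v\varphi\neq0$. Hence $Z\cap\CC^S=0$, and we have defined a probe.

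Consider a coloring of rank at most $n^{2/5}$ which is not synchronized. Let $W$, $c$ and $L$ be given by Lemma~\ref{lem:start}. If $|Q\cdot w|$ is minimal, then $\mu=n\pi T_w$ is a seed. All the forms $\mu T_v$ vanish on $W$, so $W\subseteq Z$ for every $B$.

Let $p\in L$, and let $v$ be a shortest word with $p\in U\cdot v$. The paths labeled $v$ from $U$ do not meet $p$ before their ends, and they contain at most $|U|(\Delta+1)\leq n^{9/20}$ states. If $p$ is the only one of these states in $B$, then $p\in S$. Therefore
\[
\Pr\nolimits_B(p\notin S\mid p\in B)\leq q\,n^{9/20}\leq1/16 ,
\]
and the probe detects the coloring.

We sum over $c$, $L$ and $\mu$. By Lemma~\ref{lem:rank} and Proposition~\ref{prop:probe}, a random coloring fails to be synchronized with probability at most
\[
\exp(-\Omega(n^{7/20}))+2^{O(n^{2/5}\log n)-\Omega(n^{9/20})}\leq\exp(-n^{1/3}).\qedhere
\]
\end{proof}

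\subsection{The case of at least three letters}

In cases (ii) and (iii), the linear forms come from a third letter $a$, which the flips do not affect. Let $K_a$ be the span of the row vectors $\pi M_1\cdots M_s$, where $s\geq0$ and each $M_i$ is $T_a$ or $P$. These vectors vanish on every obstruction. We say that a state $z$ \emph{depends} on a set $Y$ if the linear form $\kappa\mapsto\kappa(z)$ on $K_a$ is a linear combination of the forms $\kappa\mapsto\kappa(p)$, $p\in Y$. Our aim is to show that this is unlikely.

\subsubsection{Forks}

A state $v\neq z$ is a \emph{fork} for $z$ if some edge going out of $v$ ends at a state $y$ with $d(y,z)\geq d(v,z)$. Set
\[
D=\lfloor\tfrac12\log_kn\rfloor,\qquad M=\lfloor n^{2/3}\rfloor .
\]
We say that $z$ is \emph{forked} from $v$ if some shortest path from $v$ to $z$ contains at least $D$ forks for $z$.

\begin{lemma}\label{lem:forks}
In cases {\rm(ii)} and {\rm(iii)}, for each state $v$, at most $M$ states are not forked from $v$.
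\end{lemma}

\begin{proof}
In case (ii), let $f(v,z)$ be the largest number of forks for $z$ on a shortest path from $v$ to $z$. We claim that
\[
P^{d(v,z)}(v,z)\geq k^{-f(v,z)} .
\]
This follows by induction on $d(v,z)$. If $v\neq z$ is not a fork, every edge from $v$ ends at a state $x$ which is closer to $z$ and has $f(x,z)\leq f(v,z)$. If $v$ is a fork, at least one edge ends at a closer state $x$, and $f(x,z)\leq f(v,z)-1$.

Since $P$ is stochastic, at most $k^D\leq\sqrt n$ states at any given distance from $v$ are not forked from $v$. As $\Delta+1\leq n^\gamma$, their total number is at most $M$.

In case (iii), every inner state of a shortest path is a fork, because of the edge leading back to its predecessor. So the states which are not forked from $v$ are within distance $D$ of $v$. There are at most $k^{D+1}\leq M$ of them.
\end{proof}

\begin{lemma}\label{lem:order}
Each layer can be linearly ordered so that every state $z$, except the last $M$ ones, has the following property. There are an integer $h$ and $D$ forks for $z$, on a shortest path of length at most $h$ ending at $z$, such that at most $D(kM+1)$ states coming after $z$ are within distance $h$ from one of these forks.
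\end{lemma}

\begin{proof}
Let $X$ be the set of states not yet placed, and assume that $|X|>M$. Let $h$ be the least integer such that some state $v$ has more than $M$ states of $X$ within distance $h$ from it. Then $h\geq1$. By Lemma~\ref{lem:forks}, one of these states $z$ is forked from $v$. We place $z$ next. By minimality of $h$, every state has at most $M$ states of $X$ within distance $h-1$ from it, and thus at most $kM+1$ within distance $h$.
\end{proof}

The next lemma combines a triangularity argument with a counting idea familiar from Odlyzko's work on random sign vectors \cite{Odlyzko}.

\begin{lemma}\label{lem:depends}
Let $v_1,\ldots,v_D$ be forks for $z$, in this order on a shortest path of length at most $h$ ending at $z$. Let $Y$ be a set with $d(v_j,p)>h$ for all $j$ and all $p\in Y$. In a random coloring, $z$ depends on $Y$ with probability at most $|Y|(1-1/k)^D$.
\end{lemma}

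\begin{proof}
Let $d_j=d(v_j,z)$, so that $h\geq d_1>\cdots>d_D\geq1$. Distinguish two edges going out of $v_j$. One follows the path and ends at a state $x_j$. The other ends at a state $y_j$ with $d(y_j,z)\geq d_j$. Let $J$ be the set of indices $j$ such that one of these two edges is labeled $a$. The indices belong to $J$ independently, with probability $2/k$.

We condition on $J$ and on the edges labeled $a$ at all states other than the $v_j$, $j\in J$. Then
\[
T_a=T^0+\sum_{j\in J}\xi_jE_j ,
\]
where the $\xi_j\in\{0,1\}$ are independent fair bits and $T^0$ is a fixed matrix. The only nonzero row of $E_j$ is row $v_j$, with entry $1$ in column $x_j$ and entry $-1$ in column $y_j$. The nonzero entries of $T^0$, $E_j$ and $P$ all correspond to edges of $G$.

For $I\subseteq J$, let
\[
\kappa_I=\pi M_hM_{h-1}\cdots M_1\in K_a,
\]
where $M_s=T_a$ if $s=d_i$ for some $i\in I$, and $M_s=P$ otherwise. Expand $\kappa_I(p)$ as a polynomial in the $\xi_j$. A term in which $M_s$ contributes $\xi_jE_j$ is zero unless there is a path of length $s$ from $v_j$ to $p$. In particular, $\kappa_I(p)$ does not depend on $\xi$ when $p\in Y$.

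For $p=z$, the factor $M_{d_i}$ can contribute $\xi_jE_j$ only if $j\geq i$. Write $\xi^I=\prod_{i\in I}\xi_i$ and $\omega(I)=\sum_{i\in I}2^{-i}$, and reduce with $\xi_j^2=\xi_j$. We obtain
\[
\kappa_I(z)=\lambda_I\,\xi^I+\bigl(\text{a combination of the }\xi^{I'}\text{ with }\omega(I')<\omega(I)\bigr).
\]
Here $\lambda_I$ comes from the single term in which $M_{d_i}$ contributes $\xi_iE_i$ for every $i\in I$. We have $\lambda_\emptyset=\pi(z)$. For $I=\{i_1<\cdots<i_t\}$, set $v_{i_{t+1}}=z$ and $d_{i_{t+1}}=0$. Then
\[
\lambda_I=\pi(v_{i_1})\prod_{l=1}^t
\Bigl(P^{s_l}(x_{i_l},v_{i_{l+1}})-P^{s_l}(y_{i_l},v_{i_{l+1}})\Bigr),
\qquad s_l=d_{i_l}-d_{i_{l+1}}-1 .
\]
In each factor, the first term is positive. The second one is zero, since otherwise $d(y_{i_l},z)<d_{i_l}$. Thus $\lambda_I>0$ for all $I$.

It follows that the functions $\xi\mapsto\kappa_I(z)$ form a basis of the functions on $\{0,1\}^J$. Equivalently, the $2^{|J|}$ vectors $(\kappa_I(z))_{I\subseteq J}$, one for each $\xi$, are linearly independent. If $z$ depends on $Y$, this vector belongs to the fixed space spanned by the vectors $(\kappa_I(p))_{I\subseteq J}$, $p\in Y$. This happens for at most $|Y|$ values of $\xi$. The probability is therefore at most $|Y|\,\mathbb E[2^{-|J|}]=|Y|(1-1/k)^D$.
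\end{proof}

\subsubsection{Main treatment}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(ii)} and {\rm(iii)}]
Set $q=n^{4\gamma-1}$ and $\sigma=\lceil n^{1-\gamma}/(2k)\rceil$. Then $q\sigma\geq n^{3\gamma}/(2k)$ and $\sqrt{qn}=n^{2\gamma}$, so Proposition~\ref{prop:probe} applies. Note that $\gamma<1/60$, and that
\[
(1-1/k)^D\leq e^{-D/k}\leq2n^{-10\gamma}.
\]

Order each layer as in Lemma~\ref{lem:order}. Given a letter $a$ and a subset $B$ of a layer, let $Z$ be the common kernel of the forms in $K_a$. Let $S$ be the set of states $z\in B$ which do not depend on the set of later states of $B$. A nonzero function of $Z\cap\CC^S$ would make the first state of its support depend on later ones, so $Z\cap\CC^S=0$. Both $S$ and $Z$ are determined by $B$ and $T_a$. We have thus defined a probe for any pair $(b,c)$ of letters other than $a$, and $Z$ contains every obstruction.

Let $z$ be a state of a layer, not among its last $M$ states. Draw both the coloring and $B$, and condition on $z\in B$. With probability at least $1-qD(kM+1)$, no later state of $B$ is within distance $h$ from the chosen forks of $z$. Lemma~\ref{lem:depends} then applies, with $Y$ the set of later states of $B$, whose expected size is at most $qn$. Hence $z\notin S$ with probability at most
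\[
qD(kM+1)+qn(1-1/k)^D=O(n^{-6\gamma}).
\]

For such a state $z$, call the pair $(z,a)$ \emph{weak} for a given coloring if $\Pr_B(z\notin S\mid z\in B)>1/16$. By Markov's inequality, the expected number of weak pairs is $O(n^{1-6\gamma})$. So, with probability $1-O(n^{-4\gamma})$, there are at most $n^{1-2\gamma}$ weak pairs.

Consider a coloring which has at most this number of weak pairs and is not synchronized. Let $W$, $c$ and $L$ be given by Lemma~\ref{lem:start}, and choose a letter $a\notin\{b,c\}$. From the states of $L$ separated by $W$, discard the last $M$ states of $L$ and the states $z$ such that $(z,a)$ is weak. At least
\[
n^{1-\gamma}/k-M-n^{1-2\gamma}\geq\sigma
\]
states remain. So the probe attached to $a$ detects the coloring.

We sum over $a$, $c$ and $L$. A random coloring fails to be synchronized with probability at most
\[
O(n^{-4\gamma})+k^2n\,2^{-q\sigma/5}\leq n^{-\gamma}.\qedhere
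\]
\end{proof}

\section{The complexity issue}\label{sec:complexity}

Theorem~\ref{thm:main} is an analysis of the following procedure, which never looks at the ends of the edges.

\begin{small}
\begin{codebox}
\Procname{$\proc{RandomColoring}(\text{graph }G)$}
\li \For each state $p$
\li   \Do label the edges going out of $p$ by a random permutation of $A$
    \End
\li \Return the labeled graph
\end{codebox}
\end{small}

\begin{corollary}
On the graphs of Theorem~\ref{thm:main}, \textsc{RandomColoring} runs in time $O(kn)$ and returns a synchronized coloring with probability $1-o(1)$. In particular, the bound $1-1/k$ conjectured by Gusev and Szyku{\l}a holds for all but finitely many of these graphs of each out-degree.
\end{corollary}

The procedure needs no communication between the states. If a guarantee is required, one can test the result in time $O(kn^2)$ \cite{Eppstein} and draw again in case of failure. The expected number of draws is $1+o(1)$.

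\section{The case of periodic graphs}\label{sec:periodic}

Let $\rho$ be the period of $G$, that is, the gcd of the lengths of its cycles. The states are partitioned into cyclic classes $Q_0,\ldots,Q_{\rho-1}$, each of weight $1/\rho$. Every coloring has rank at least $\rho$, and B\'eal and Perrin \cite{BP} showed that this value is attained. For the graphs considered here, it is almost always attained.

\begin{theorem}
Without the assumption of aperiodicity, the bounds of Theorem~\ref{thm:main} hold for the probability that the rank of a random coloring differs from the period of $G$.
\end{theorem}

\begin{proof}
We now require the members of a balanced family to be proper subsets of cyclic classes. A synchronizable set lies in one cyclic class, and Lemma~\ref{lem:friedman} does not use aperiodicity. So a coloring of rank greater than $\rho$ has a balanced family.

In the proof of Lemma~\ref{lem:obstruction}, use the functions $\one_C-\rho\,\pi(C)\one_{Q_i}$, where $C\in\F$ and $C\subseteq Q_i$. They span a nonzero invariant space whose elements have mean zero on every cyclic class. If some cycle has no active state, the edges permute the classes of $\equiv$ cyclically, as before. Two states of $Q_i$ are the ends of paths of equal length from a common state, and are therefore equivalent. The functions of $W$ are then constant on each $Q_i$, hence zero. So Lemma~\ref{lem:obstruction} still holds.

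In case (i), we have $\rho\leq\Delta+1\leq n^{1/20}$. The sets of size less than $n^{3/5}$ met in the proof of Lemma~\ref{lem:rank} are thus proper subsets of cyclic classes, and that proof is unchanged. Aperiodicity is used nowhere else.
\end{proof}

\begin{corollary}
For fixed $k\geq4$ and $n$ large, a random coloring of any connected simple $k$-regular graph on $n$ vertices has, with probability at least $1-n^{-\gamma}$, rank $2$ if the graph is bipartite and rank $1$ otherwise.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AGW}
R.~L. Adler, L.~W. Goodwyn, and B.~Weiss.
\newblock Equivalence of topological Markov shifts.
\newblock {\em Israel J. Math.}, 27:49--63, 1977.

\bibitem{ADGRR}
C.~Aistleitner, D.~D'Angeli, A.~Gutierrez, E.~Rodaro, and A.~Rosenmann.
\newblock Circular automata synchronize with high probability.
\newblock arXiv:1906.02602.

\bibitem{BP}
M.-P. B\'eal and D.~Perrin.
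\newblock A quadratic algorithm for road coloring.
\newblock {\em Discrete Appl. Math.}, 169:15--29, 2014.

\bibitem{Berlinkov}
M.~V. Berlinkov.
\newblock On the probability of being synchronizable.
\newblock arXiv:1304.5774.

\bibitem{BN}
M.~V. Berlinkov and C.~Nicaud.
\newblock Synchronizing random almost-group automata.
\newblock arXiv:1805.02154.

\bibitem{BS}
M.~V. Berlinkov and M.~Szyku{\l}a.
\newblock Algebraic synchronization criterion and computing reset words.
\newblock arXiv:1412.8363.

\bibitem{CP}
G.~Chapuy and G.~Perarnau.
\newblock Short synchronizing words for random automata.
\newblock arXiv:2207.14108.

\bibitem{DR}
D.~D'Angeli and E.~Rodaro.
\newblock On totally synchronizing graphs.
\newblock arXiv:2607.17335.

\bibitem{Eppstein}
D.~Eppstein.
\newblock Reset sequences for monotonic automata.
\newblock {\em SIAM J. Comput.}, 19(3):500--510, 1990.

\bibitem{Friedman}
J.~Friedman.
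\newblock On the road coloring problem.
\newblock {\em Proc. Amer. Math. Soc.}, 110(4):1133--1135, 1990.

\bibitem{GP}
V.~V. Gusev and E.~V. Pribavkina.
\newblock Synchronizing automata and principal eigenvectors of the underlying digraphs.
\newblock arXiv:1511.09079.

\bibitem{GS}
V.~V. Gusev and M.~Szyku{\l}a.
\newblock On the number of synchronizing colorings of digraphs.
\newblock arXiv:1508.02133.

\bibitem{Kari}
J.~Kari.
\newblock Synchronizing finite automata on Eulerian digraphs.
\newblock {\em Theoret. Comput. Sci.}, 295:223--232, 2003.

\bibitem{KW}
D.~J. Kleitman and D.~B. West.
\newblock Spanning trees with many leaves.
\newblock {\em SIAM J. Discrete Math.}, 4(1):99--106, 1991.

\bibitem{Nicaud}
C.~Nicaud.
\newblock Fast synchronization of random automata.
\newblock arXiv:1404.6962.

\bibitem{Odlyzko}
A.~M. Odlyzko.
\newblock On subspaces spanned by random selections of $\pm1$ vectors.
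\newblock {\em J. Combin. Theory Ser. A}, 47(1):124--133, 1988.

\bibitem{Trahtman}
A.~N. Trahtman.
\newblock The road coloring problem.
\newblock {\em Israel J. Math.}, 172:51--60, 2009.

\bibitem{Wonham}
W.~M. Wonham.
\newblock {\em Linear Multivariable Control: A Geometric Approach}.
\newblock Springer, third edition, 1985.

\end{thebibliography}

\end{document}
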